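# Free energy and Goldstone logarithm of the crossing loop model at arbitrary loop weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the free energy of the integrable loop model based on the Brauer algebra $B(\omega)$, for every real $0<\omega<2$ and every density $\alpha$ of through-lines. At $\alpha=0$ this proves the formula conjectured by Nienhuis and Rietman. As $\alpha\to0$, we show that the through-lines cost an explicit multiple of $\alpha^2/\log(1/\alpha)$, which is the law predicted for the Goldstone phase of dense loops with crossings.

## 1. Introduction

The crossing loop model is a gas of loops on the square lattice which may intersect, each loop having weight $\omega$. Nienhuis and Rietman [NR] found its Yang–Baxter weights and conjectured its free energy from the inversion relation. At $\omega=1$ it is a Lorentz mirror model and its largest eigenvalue is trivial. Di Francesco and Zinn-Justin [DZ] showed that the corresponding eigenvector can then be controlled by means of inhomogeneities, and related it to the commuting variety. For other integer $\omega$ there is a nested Bethe Ansatz, based on orthosymplectic superalgebras [MNR]. For non-integer $\omega$ there is no underlying spin chain, and we know of no previous exact solution.

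The model is expected to behave quite differently from non-crossing loops. Numerical work in [MNR] suggested that its lowest exponents vanish. Jacobsen, Read and Saleur [JRS] explained this by a Goldstone phase, governed by the $O(\omega)$ sigma model, whose coupling flows logarithmically to zero when $\omega<2$. On a cylinder of perimeter $L$, the dimension of the $k$-leg operator should then be
$$x_k\approx\frac{k(k+\omega-2)}{2(2-\omega)\log L},$$
see [NSSO, FM, GJS]. These works rely on perturbative field theory, numerics, or assumptions on Bethe roots.

Here we prove this law, with its exact coefficient, when $k$ is a small fraction of $L$. In that regime the running scale is $L/k$ instead of $L$. Let $F(\alpha)$ be the free energy per face with $k\sim\alpha L$ through-lines, at spectral parameter $u$. For all $0<\omega<2$, we express $F(\alpha)$ through a linear integral equation (Theorem 1), show that $F(0)$ is given by the formula of [NR] (Theorem 2), and prove (Theorem 3)
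$$F(0)-F(\alpha)\sim\frac{2\pi}{2-\omega}\,\tan\frac{\pi u}2\ \frac{\alpha^2}{\log(1/\alpha)}\qquad(\alpha\to0).$$
A nonzero exponent $x_k\propto k^2$ would give $\alpha^2$ with no logarithm. For the six-vertex model, the rigorous analysis of the corresponding curvature is in [DKKMT]. We do not treat fixed $k$, nor the central charge.

As in [DZ], we work with inhomogeneities. We attach to the largest eigenvalue a Ruijsenaars–Schneider Lax matrix, an idea due for $GL(N)$ chains to [GZZ] and [MTV]. The loop weight then becomes the time of a classical flow, so it need not be an integer. We also use fusion at the inhomogeneities (see [R, MN]), Calogero–Moser dressing functions [W], and continuation of Bethe roots in the manner of [YY, DKKMT].

The paper is organized as follows. Section 2 defines the model. Section 3 derives exact equations for its largest eigenvalue, and Section 4 reduces them to real Bethe equations with a controlled error. Section 5 studies the limiting integral equation. Section 6 proves that the error is exponentially small and computes the free energy. Section 7 proves the Goldstone law, and Section 8 contains concluding remarks.

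## 2. The model: transfer matrix and ground state

Set $t=1-\omega/2\in(0,1)$. Let $L$ and $k$ be even, with $L=k+2m$. A link pattern with $k$ legs is a set of $m$ disjoint pairs among $L$ points on a circle. The Brauer generators $f_i$ (crossing) and $e_i$ act on link patterns as usual, with indices modulo $L$. A closed loop gives a factor $\omega$, and joining two legs gives $0$. For $0<u<1$ put
$$X_i(u)=(1-u)I+tu(1-u)f_i+u\,e_i,\qquad U=\prod_{i\ \rm even}X_i(u)\prod_{i\ \rm odd}X_i(u).$$
Thus $U$ adds $L$ faces to a cylinder of diagonal square lattice. Let $\Lambda_{L,k}$ be its spectral radius on patterns with $k$ legs. It is the growth rate, in the length of the cylinder, of the total weight of configurations in which at least $k$ strands join the two ends. Until Theorem 2 we assume $k>0$ and $m>0$.

Write $P_{ab}$ and $K_{ab}$ for the permutation and the contraction of two strands, and set
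$$R_{ab}(x)=1+\frac{P_{ab}}x-\frac{K_{ab}}{x-t},\qquad T(x)={\rm tr}_0\,R_{01}(x-z_1)\cdots R_{0L}(x-z_L),\qquad \varphi(x)=\prod_i(x-z_i).$$
The matrix $R$ satisfies the Yang–Baxter equation and $R(x)R(-x)=1-x^{-2}$, and its partial transpose is $R(t-x)$. The operators $T(x)$ therefore commute. For generic $z$, the residues $H_i$ at $x=z_i$ and $H_i'$ at $x=z_i+t$ are products of the same $R$-matrices with opposite arguments and in opposite orders. Hence
$$H_iH_i'=-\prod_{j\ne i}\big(1-(z_i-z_j)^{-2}\big).\tag{2.1}$$

Call $z$ *admissible* if it is real, $|z_i|<t/2$, and $z_{L+1-i}=-z_i$. Then $\varphi(t/2)T(t/2)$ is a non-negative matrix. It is irreducible, since it contains with positive coefficients the rotation and its products with the $f_i$. Its Perron–Frobenius vector is an eigenvector of every $T(x)$ and depends continuously on $(t,z)$. Outside Sect. 3.1, $T(x)$ and $H_i$ denote the eigenvalues on this vector. Reflection and partial transposition give
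$$T(x)=T(t-x).\tag{2.2}$$

We shall eventually take $z=(\zeta,-\zeta,\dots,\zeta,-\zeta)$ with $\zeta=tu/2$. The operator $(1-u)^{L/2}(\varphi T)(\zeta)$ is then one layer of $U$ followed by a rotation. A positive eigenvector of a non-negative matrix belongs to its spectral radius, so
$$\Lambda_{L,k}=(1-u)^L\,(\varphi T)(\zeta)^2 .\tag{2.3}$$

## 3. Fusion and Lax matrix

Let $z$ be admissible, and let $G(x)$ be the class of $\varphi(x)T(x)/\varphi(x+1)$ modulo $\varphi$. On polynomials of degree $<L$, define
$$Zp=xp(x)\bmod\varphi,\qquad Yp=G(x)\,p(x+1)\bmod\varphi .$$
For distinct $z_i$, in the coordinates $p(z_i)/\varphi'(z_i)$, we have $Z={\rm diag}(z_i)$ and $Y_{ij}=H_i/(1+z_i-z_j)$. Thus $[Z,Y]+Y$ has rank one, with entries $H_i$. Set
$$D(y)=\sum_sD_sy^s=\frac{1-y^2}{(1-y)^{\omega}},\qquad \chi(y)=\frac{yD'(y)}{D(y)},\qquad M=yY(1-yY)^{-1}.$$

**Proposition 1.** *For admissible $z$:*

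*(a) $G(x)G(-x)\equiv1$, and $Y$ is similar to $Y^{-1}$.*

*(b) $\displaystyle 2\,{\rm tr}\,ZM=(t-\chi)\,{\rm tr}\,M-\frac L2\chi+k(k+\omega-2)\frac y{(1-y)^2}$.*

*(c) There is a nonzero polynomial $q$ of degree at most $2m$ with $Yq=q$.*

By continuity it suffices to prove this for generic admissible $z$. Eqs. (2.1) and (2.2) give $G(x)G(-x)\equiv1$. Conjugation by $p(x)\mapsto p(-x)$ therefore turns $Y$ into $p\mapsto G^{-1}p(x-1)$, which is similar to $Y^{-1}$. This proves (a). For (b) and (c) we use fusion.

### 3.1. Fused transfer matrices

Let $z$ be generic, and suppose first that $\omega=N$ is a large odd integer. Link patterns embed in $(\mathbb C^N)^{\otimes L}$: an arch becomes the invariant tensor, and each leg a fixed isotropic vector. Their span lies in the isotypic component of $\mathcal H_k$, where $\mathcal H_s$ is the space of symmetric traceless tensors of rank $s$. We have $\dim\mathcal H_s=D_s$.

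The operator $\frac12R(1)$ projects onto $\mathcal H_2$, and $R(-1)R(1)=0$. By the Yang–Baxter equation, the product
$$\mathcal R_j(x)=R_{a_1j}(x)R_{a_2j}(x+1)\cdots R_{a_sj}(x+s-1)$$
preserves $\mathcal H_s\otimes\mathbb C^N$. For two consecutive auxiliary spaces $a,a'$ we have
$$R_{aj}(-1)P_{a'j}=P_{a'j}R_{aa'}(-1),\qquad K_{aj}R_{a'j}(t+1)=K_{aj}R_{aa'}(-1).$$
So on $\mathcal H_s\otimes\mathbb C^N$ all poles of $\mathcal R_j$ cancel, except simple ones at $x=0$ and $x=t-s+1$.

Put $\Omega_j=\sum_a(P_{aj}-K_{aj})$, which is linear in the generators of $\mathfrak{so}_N$ acting on $\mathcal H_s$. Since $\log R(x)=(P-K)/x-1/(2x^2)+O(x^{-3})$, symmetrizing over the auxiliary spaces gives
$$\mathcal R_j=1+\frac{\Omega_j}x+\frac{\Omega_j^2-(s-1)\Omega_j-s}{2x^2}+O(x^{-3}).$$
Together with the position of the poles, this determines $\mathcal R_j$:
$$x(x+s-1-t)\,\mathcal R_j(x)=x(x+s-1-t)+\Big(x+\frac{s-1}2-t\Big)\Omega_j+\frac{\Omega_j^2-s}2.\tag{3.1}$$

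Let $T_s(x)={\rm tr}_{\mathcal H_s}\prod_j\mathcal R_j(x-z_j)$, with $T_0=1$. It has three properties.

*Residues.* The function $T_s$ tends to $D_s$ at infinity. Its only poles are simple, with
$$\mathop{\rm Res}_{x=z_i}T_s=H_i\,T_{s-1}(z_i+1),\qquad \mathop{\rm Res}_{x=z_i+t-s+1}T_s=H_i'\,T_{s-1}(z_i+t-s+1).\tag{3.2}$$
Indeed, $T(x)T_{s-1}(x+1)$ is the trace of the same product over $\mathbb C^N\otimes\mathcal H_{s-1}$. Its residue at $z_i$ contains the factor $P_{a_1i}R_{a_2i}(1)=R_{a_1a_2}(1)P_{a_1i}$. So the image of this residue lies in $\mathcal H_s$, and the two traces agree. The second formula follows in the same way from $R_{ai}(t-1)K_{a'i}=R_{aa'}(1)K_{a'i}$, applied to the last two spaces.

*Expansion at infinity.* The coefficient of $x^{-1}$ in $T_s$ vanishes, and that of $x^{-2}$ is $\frac12{\rm tr}(\sum_j\Omega_j)^2-\frac12sLD_s$. The trace is a product of Casimir eigenvalues:
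$$\tfrac12{\rm tr}\Big(\sum_j\Omega_j\Big)^2=D_s\,\frac{s(s+N-2)\,k(k+N-2)}{N(N-1)}.$$
Summing over $s$ gives
$$\sum_sy^s\,[x^{-2}]\,T_s=D(y)\Big(-\frac L2\chi+k(k+\omega-2)\frac y{(1-y)^2}\Big).\tag{3.3}$$

*Large $s$.* Consider an element of degree $j$ of $U(\mathfrak{so}_N)$. By projecting it to the centre, one sees that its normalized trace on $\mathcal H_s$ is a polynomial in $s$ of degree at most $j$. The coefficient of $s^j$ is the average of its symbol over the conjugates of the generator $n$ with eigenvalues $1,-1,0,\dots,0$.

It follows that $T_s(x)\varphi(x)\varphi(x+s-1-t)/D_s$ is a polynomial in $(x,s)$ of total degree at most $2L$. Replacing $\Omega_j$ by $sn$ in (3.1) gives, at top degree, $x(x+s)(1+s/x)^n$. The top form of our polynomial is therefore $(x(x+s))^L$ times the normalized character of $\mathcal H_k$ at $(1+s/x)^n$. In particular, it contains the monomial $x^{L-k}s^{L+k}$.

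On a joint eigenvector, let $s^{L+\gamma}q(x)$ be the leading term in $s$. Then $\gamma\ge k$, so $\deg q\le L-k$. Letting $s\to\infty$ in (3.2) yields
$$q(z_i)\,\varphi(z_i+1)=H_i\,\varphi'(z_i)\,q(z_i+1)\qquad(1\le i\le L).\tag{3.4}$$

We now let $\omega$ be arbitrary. The recursion (3.2) defines $T_s$ as a polynomial in the $H_i$ and $H_i'$, with coefficients rational in $(z,\omega)$. The solvability of (3.4) on all joint eigenvectors means that the maximal minors of this linear system are nilpotent operators. This condition, like each coefficient of (3.3), is a set of rational identities in $(z,\omega)$. They hold for infinitely many $\omega$, hence for all $\omega$. Eq. (3.4) is statement (c).

### 3.2. Solution of the recursion

Return to the Perron–Frobenius eigenvalue. Define $W_0=1$, and for $r\ge1$ let $W_r(x)$ vanish at infinity and have simple poles at the $z_i$, with residues $H_iW_{r-1}(z_i+1)$. By (2.2) we have $H_i'=-H_{L+1-i}$, so (3.2) is solved by
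$$T_s(x)=\sum_{r+j+r'=s}W_r(x)\,D_j\,W_{r'}(t-x-s+1).$$
The vector of residues of $W_r$ is $Y^{r-1}H$. The rank-one relation then gives
$$\sum_rW_ry^r=\frac{\det(x-Z+M)}{\det(x-Z)}=1+\frac{m_0}x+\frac{m_1}{x^2}+\cdots,$$
where
$$m_0={\rm tr}M,\qquad 2m_1=2\,{\rm tr}ZM+m_0^2-{\rm tr}M^2,\qquad {\rm tr}M^2=y\partial_ym_0-m_0.$$
The left-hand side of (3.3) is thus
$$D\,(2m_1-m_0^2)+(y\partial_y-1-t)(Dm_0)=D\,\big(2\,{\rm tr}ZM+(\chi-t)m_0\big).$$
This proves (b) and completes the proof of Proposition 1. ∎

### 3.3. Bethe equations

Given distinct $\eta_1,\dots,\eta_m>0$, put $\eta_{-j}=-\eta_j$. Let $A_s$ be the $2m\times2m$ matrix with entries
$$(A_s)_{aa}=V_s(\eta_a)=\frac s2\coth\frac{\eta_a}2-\frac1{2\sinh\eta_a},\qquad (A_s)_{ab}=\frac1{2\sinh\frac{\eta_a-\eta_b}2}\quad(a\neq b).$$
Let $\tau_s(x)=\det(x-A_s)$, an even polynomial.

Call a polynomial $q$ *regular* if it is monic of degree $2m$ and its roots $\xi_i$ are simple, with $\xi_i-\xi_j\ne1$ and $\varphi(\xi_i)\varphi(\xi_i-1)\neq0$.

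**Proposition 2.** *Let $q$ be regular, with $Yq=q$. The multiples of $q$ form a Jordan block of $Y$ of size $k$ and eigenvalue $1$. On the quotient, $Y$ acts by*
$$\bar Y_{ij}=-\frac{a_ib_j}{1+\xi_i-\xi_j},\qquad a_i=\frac{\varphi(\xi_i)}{q'(\xi_i)},\qquad b_j=\frac{q(\xi_j-1)}{\varphi(\xi_j-1)}.$$
*If the eigenvalues of $\bar Y$ are $e^{\pm\eta_j}$, with distinct $\eta_j>0$, then*
$$q(x)=\tau_{t+1}(x-\tfrac12),\qquad \tau_t(\xi_i)\,\varphi(\xi_i-1)=\tau_t(\xi_i-1)\,\varphi(\xi_i).\tag{3.5}$$

*Proof.* On multiples $q\rho$, the operator $Y$ acts as $\rho(x)\mapsto\rho(x+1)$. In general,
$$q(x)p(x+1)-(Yp)(x)\,q(x+1)=\varphi(x)c(x+1)\quad\text{with }\deg c<2m.$$
Evaluate this at $\xi_j-1$ and at $\xi_i$, and use Lagrange interpolation for $c$. This gives $\bar Y$ in the coordinates $\gamma_i=p(\xi_i)/q'(\xi_i)$.

Let $\ell(p)$ be the coefficient of $x^{L-1}$ in $p$. Comparing leading terms in the same identity gives $\ell(p)-\ell(Yp)=b^T\gamma$. So on the invariant complement of the Jordan block we have $\ell=b^T(1-\bar Y)^{-1}$. Since $Zp=xp-\ell(p)\varphi$, the compression of $Z$ to this complement is
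$$\bar Z=\Xi-a\ell,\qquad\Xi={\rm diag}(\xi_i).$$

Now diagonalize $\bar Y$, with eigenvalues $y_a=e^{\eta_a}$. The rank-one matrix $[\Xi,\bar Y]+\bar Y=-ab^T$ has diagonal entries $y_a$, so the basis can be scaled to make its entries $\sqrt{y_ay_b}$. For $a\ne b$ we obtain
$$\Xi_{ab}=(A_s)_{ba},\qquad\bar Z_{ab}=\frac{1-y_a}{1-y_b}\,\Xi_{ab}.$$
The residue of Proposition 1(b) at $y=1/y_a$ gives
$$\bar Z_{aa}=\tfrac12\big(t-\chi(1/y_a)\big)=V_t(\eta_a),\qquad\text{hence}\qquad\Xi_{aa}=\bar Z_{aa}+\frac{y_a}{y_a-1}=V_{t+1}(\eta_a)+\tfrac12.$$
Therefore $q(x)=\tau_{t+1}(x-\frac12)$ and $\det(x-\bar Z)=\tau_t(x)$.

Back in the coordinates $\gamma$, this reads $\tau_t(x)/q(x)=1+\sum_i\ell_ia_i/(x-\xi_i)$. Taking residues gives $\ell_j=\tau_t(\xi_j)/\varphi(\xi_j)$. On the other hand, $\ell(1-\bar Y)=b^T$ gives $\ell_j=b_j\,\tau_t(\xi_j-1)/q(\xi_j-1)$. Comparing the two proves (3.5). ∎

## 4. Reduction to real roots

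From now on $z=(\zeta,-\zeta,\dots)$, with $\zeta=tu/2$ and $0\le u<1$. We show that when the $\eta_j$ are large, (3.5) is close to a system with a single family of real roots.

Let $J$ be the real antisymmetric $m\times m$ matrix with off-diagonal entries $1/(2\sinh\frac{\eta_j-\eta_l}2)$. Denote its eigenvalues by $i\theta_1,\dots,i\theta_m$, with the $\theta_j$ in increasing order, and let $S(x)=\prod_j(x-i\theta_j)$.

With $\mathsf X={\rm diag}(e^{-\eta_j})$ and $v=(e^{-\eta_j/2})_j$, we have $[J,\mathsf X]+\mathsf X=vv^T$. In an orthonormal eigenbasis of $J$ this becomes
$$\mathsf X_{jl}=\frac{v_j\bar v_l}{1+i\theta_j-i\theta_l}.\tag{4.1}$$
Since $\mathsf X$ is invertible, the $\theta_j$ are distinct and $w_j:=|v_j|^2>0$. Set
$$w=\sum_jw_j=\sum_je^{-\eta_j},\qquad d=\min\Big(\frac t2-\zeta,\ \min_j(\theta_{j+1}-\theta_j)\Big),\qquad\delta=\frac{Lw}d,$$
$$\mathfrak a(x)=\frac{S(x+1)\,S(x+1+t)\,\varphi(x+t/2)}{S(x+t)\,\varphi(x+1+t/2)}.$$

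**Lemma 1.** *There is an absolute constant $\delta_0>0$ with the following property. If $\delta\le\delta_0$, then $q=\tau_{t+1}(x-\frac12)$ is regular, with roots $1+\frac t2+i\theta_j+O(w)$ and $-\frac t2+i\theta_j+O(w)$. If moreover (3.5) holds, then*
$$w_j=\frac{\mathfrak a(i\theta_j)}{S'(i\theta_j)}\,\big(1+O(\delta)\big).\tag{4.2}$$
*The implied constants are absolute.*

*Proof.* For $0<s\le2$, write $A_s=A^0+E$, where $A^0=(\frac s2+J)\oplus(-\frac s2-J)$. The blocks of $E$ are
$$\pm\Big(\frac{s\mathsf X}{1-\mathsf X}-\frac{\mathsf X}{1-\mathsf X^2}\Big)\ \text{ on the diagonal},\qquad \pm\sum_{r\ge0}\mathsf X^rvv^T\mathsf X^r\ \text{ off the diagonal}.$$
By (4.1), in the eigenbasis of $A^0$ we have $|E_{ab}|\le C\sqrt{w_aw_b}$. In the first block, $E_{jj}=w_j(s-1+O(w))$.

Put $\Delta_a=w_a/(x-A^0_{aa})$. Then
$$\tau_s(x)=S(x-\tfrac s2)\,S(x+\tfrac s2)\,\det(1-\epsilon\Delta),$$
where $\epsilon$ has bounded entries. The last determinant is $1+O(\sum|\Delta_a|)$ whenever this sum is small.

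Near one eigenvalue of $A^0$, we isolate the corresponding index by a Schur complement. For $s\in\{t,t+1\}$ and $|\varepsilon|\le2w_j$ this gives
$$\tau_s(\tfrac s2+i\theta_j+\varepsilon)=S'(i\theta_j)\,S(i\theta_j+s)\,\big(1+O(\delta)\big)\big(\varepsilon-w_j(s-1+O(\delta))\big).$$
By Rouché's theorem, $\tau_{t+1}$ has a root with $\varepsilon=w_j(t+O(\delta))$. Its other $m$ roots follow by parity, and regularity is then clear.

At the corresponding root $\xi=1+\frac t2+i\theta_j+\varepsilon$ of $q$, up to factors $1+O(\delta)$,
$$\tau_t(\xi-1)=w_j\,S'(i\theta_j)\,S(i\theta_j+t),\qquad\tau_t(\xi)=S(i\theta_j+1)\,S(i\theta_j+1+t).$$
Substituting these in (3.5) gives (4.2). ∎

Rescale the roots as $\vartheta_j=\theta_j/t$, and put $b=1/t$. Let $\Phi(\vartheta)$ be the continuous argument of $\mathfrak a(it\vartheta)$ which vanishes at $0$. Since $w_j>0$, Eq. (4.2) implies
$$\Phi(\vartheta_j)\equiv\pi\big(j-\tfrac{m+1}2\big)+O(\delta)\pmod{2\pi}.\tag{4.3}$$
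Introduce
$$p_c(\vartheta)=\frac c{\pi(c^2+\vartheta^2)},\qquad p=\tfrac12\big(p_{(1-u)/2}+p_{(1+u)/2}\big),\qquad\sigma_L=\frac1L\sum_j\delta_{\vartheta_j},$$
and write $\mathsf P_c$ for convolution with $p_c$. Then
$$\frac{\Phi'}{\pi L}=(1-\mathsf P_b)p+(\mathsf P_b+\mathsf P_{b+1}-\mathsf P_1)\sigma_L.\tag{4.4}$$

## 5. The integral equation

We allow $1<b\le\infty$, with $\mathsf P_\infty=0$. Let $\psi=(1-\mathsf P_b)(1+\mathsf P_1)$, with symbol $\psi(\xi)=(1-e^{-b|\xi|})(1+e^{-|\xi|})$. Eq. (4.4) suggests looking for $\sigma$, supported on $I=[-B,B]$, such that
$$\psi\sigma=(1-\mathsf P_b)\,p\quad\text{on }I,\qquad\int\sigma=\frac{1-\alpha}2.\tag{5.1}$$
On $L^2(I)$, the operator $\psi$ is positive definite and differs from the identity by a smooth kernel. So for each $B$ the first equation has a unique solution, which is even and smooth on $I$. On the whole line the solution is
$$\sigma_0=(1+\mathsf P_1)^{-1}p=\frac{\cos\frac{\pi u}2\,\cosh\pi\vartheta}{2\big(\cosh^2\pi\vartheta-\sin^2\frac{\pi u}2\big)},\qquad\hat\sigma_0(\xi)=\frac{\cosh(u\xi/2)}{2\cosh(\xi/2)}.$$
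Set $g=p-(1+\mathsf P_1)\sigma$. The second equation of (5.1) reads $\int g=\alpha$.

**Lemma 2.** *We have $0\le g\le2\sigma_0(B)$ everywhere, and $\sigma\ge\sigma_0(B)/100$ on $I$. Moreover $\int g\le(4B+2)\,\sigma_0(B)$.*

*Proof.* Write $(1+\mathsf P_1)^{-1}=1-r*{}$. The kernel $r=p_{1/2}*\frac1{2\cosh\pi\vartheta}$ is even and positive, has mass $\frac12$, and satisfies $r\le r(0)=\frac{\log2}\pi<0.221$. We have $\sigma=\sigma_0+r*g-g$, so
$$g=\mathsf P_bg\ \text{ on }I,\qquad g=\sigma_0+r*g\ \text{ outside }I.$$
The function $g$ tends to $0$ at infinity. A negative infimum is incompatible with both equations, so $g\ge0$.

Let $\mathsf a=\sigma_0(B)$, and let $\mathsf m$ be the supremum of $r*g$ outside $I$. For $|\vartheta|\ge B$ we have $\sigma_0(\vartheta)\le\mathsf a/\cosh\pi(|\vartheta|-B)$. So $\sigma_0$ has mass at most $\mathsf a/2$ on each side of $I$.

The elementary inequality $\sin^2\phi\le0.73\,\phi$ gives $p_b(x)\le0.73\int_x^\infty p_b$ for $x\geq0$. Apply the equation $g=\mathsf P_bg$ at a point where $g|_I$ is maximal, and use this inequality on each side of $I$. This yields
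$$\max_Ig\le\mathsf m+0.365\,\mathsf a.$$
Seen from a point outside $I$, the kernel $r$ gives mass at most $\frac14$ to $I$. Hence
$$\mathsf m\le0.221\,\mathsf a+\frac{\mathsf m}2+\frac{0.365}4\,\mathsf a.$$
It follows that $\mathsf m\le0.625\,\mathsf a$ and $\max_Ig\le0.99\,\mathsf a$. Since $\sigma_0\ge\mathsf a$ on $I$, this proves the first two claims. Finally, $\int g\le2B\mathsf a+\mathsf a+\frac12\int g$. ∎

Let $\kappa$ be the function supported on $I$ with $\psi\kappa=1$ on $I$, and let $\mu(B)=\int\kappa=\langle\kappa,\psi\kappa\rangle$. If $\sigma_1,\sigma_2$ solve $\psi\sigma_i=j_i$ on $I$, with even smooth sources $j_i$, then differentiating the equations in $B$ gives
$$\partial_B\int j_1\sigma_2=2\,\sigma_1(B)\,\sigma_2(B).\tag{5.2}$$
Also, $\mu$ is the maximum of $2\int f-\langle f,\psi f\rangle$ over $f\in L^2(I)$. Rescaling $I$ to $[-1,1]$ and differentiating this maximum in $B$, we get
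$$2B\,\kappa(B)^2=B\mu'(B)=\mu+\langle\kappa,\xi\psi'(\xi)\,\kappa\rangle.\tag{5.3}$$
Since $\psi+\xi\psi'>0$, the number $\kappa(B)$ never vanishes. It tends to $1$ as $B\to0$, so it is positive. By (5.2) and Lemma 2,
$$\frac{d\alpha}{dB}=-4\,\sigma(B)\,\kappa(B)<0.\tag{5.4}$$

Thus $\alpha$ decreases from $1$ to $0$, and (5.1) has exactly one solution $(B,\sigma)$ for each $\alpha\in(0,1)$. By Lemma 2, for fixed $\alpha$ and $u_0<1$ there is $c_0>0$ such that $\sigma\ge c_0$ on $I$, uniformly in $b>1$ and $u\le u_0$.

## 6. Continuation and free energy

Fix $t_0,u_0,\alpha\in(0,1)$, and a sequence of sizes with $L\to\infty$ and $k/L\to\alpha$. We say that a point $(t,u)\in(0,t_0]\times[0,u_0]$ is *good* if there are distinct $\eta_j>0$ such that:

1. $Y$ fixes $\tau_{t+1}(x-\frac12)$, and its eigenvalues are the $e^{\pm\eta_j}$ together with $1$, counted $k$ times;
2. $\delta\le\delta_0$;
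3. $|\Phi(\vartheta_j)-\pi(j-\frac{m+1}2)|\le1$ for all $j$;
4. $\vartheta_{j+1}-\vartheta_j\le2/(c_0L)$ for all $j$.

At a good point, (3.5) and (4.2) hold by Proposition 2 and Lemma 1. We shall prove that all points are good when $L$ is large.

### 6.1. A priori estimate

**Lemma 3.** *For $L$ large, the inequalities 2–4 are strict at every good point. Along any sequence of good points with $L\to\infty$ and $(t,u)$ convergent, $\delta$ is exponentially small, and $\sigma_L$ converges to the solution of (5.1) for the limiting values of $(b,u)$.*

*Proof.* By compactness it suffices to consider such a sequence; its limit may have $b=\infty$. By (4.4), $|\Phi'|\le CL$, so condition 3 gives $\vartheta_{j+1}-\vartheta_j\ge c/L$. By condition 4, the $\vartheta_j$ are bounded and fill a symmetric interval in the limit.

Condition 3 then shows that the distribution function of any limit of $\sigma_L$ is $\lim\Phi/(\pi L)$ on that interval, up to a constant. By (4.4), this limit solves (5.1), so it is $\sigma$. In particular $\Phi'\ge\pi L(c_0-o(1))$ between the extreme roots. Consecutive values of $\Phi(\vartheta_j)$ differ by at most $\pi+2<2\pi$, so condition 4 is strict.

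It remains to bound $w_j$. By (4.2), $L^{-1}\log(w_j/t)=\mathcal U_j(b)+O(1/L)$, where
$$\mathcal U_j(c)=\frac1L\sum_l\log\left|\frac{(c+i\vartheta_{jl})(c+1+i\vartheta_{jl})}{1+i\vartheta_{jl}}\right|-\frac1L\sum_{l\ne j}\log|\vartheta_{jl}|+\frac12\sum_\pm\log\left|\frac{\frac{1\pm u}2+i\vartheta_j}{c+\frac{1\pm u}2+i\vartheta_j}\right|$$
and $\vartheta_{jl}=\vartheta_j-\vartheta_l$.

Put $g_L=p-(1+\mathsf P_1)\sigma_L$ and $b_0=1/t_0$. Then $\mathcal U_j'(c)=-\pi(\mathsf P_cg_L)(\vartheta_j)$. For $L$ large, this is negative for all $c\ge b_0$. Indeed, for bounded $c$ we have $\mathsf P_cg_L\to\mathsf P_cg>0$. As $c\to\infty$, we have $\pi c\,\mathsf P_cg_L\to k/L$ uniformly in $L$ and $j$.

Therefore $\mathcal U_j(b)\le\mathcal U_j(b_0)$. The lower bound on the spacings lets us pass to the limit in the logarithmic sum:
$$\mathcal U_j(b_0)=-\pi\int_0^{b_0}(\mathsf P_cg)(\vartheta_j)\,dc+o(1).$$
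This is negative uniformly in $j$, because $g\ge0$ and $\int g=\alpha>0$. Hence $w_j\le te^{-cL}$, while $d\ge ct/L$. So $\delta$ is exponentially small. This makes condition 2 strict, and by (4.3) also condition 3. ∎

### 6.2. The starting point $\omega\to2$

We use the following known facts about the Heisenberg antiferromagnet of length $L$, in the sector with $m<L/2$ reversed spins.

- Its ground state is a Bethe vector with a symmetric set of real roots $\vartheta_j^0$, satisfying [YY]
$$L\arctan2\vartheta^0_j-\sum_l\arctan(\vartheta^0_j-\vartheta^0_l)=\pi\big(j-\tfrac{m+1}2\big).\tag{6.1}$$
- Put $S_0(v)=\prod_j(v-i\vartheta_j^0)$. On this vector, the usual Bethe eigenvalue of ${\rm tr}_0\prod_j(P_{0j}+\frac v{1-v}K_{0j})$ is $(-1)^mS_0(v+\frac12)/S_0(v-\frac12)$ modulo $v^L$.
- As $m/L\to(1-\alpha)/2$, the measure $L^{-1}\sum_j\delta_{\vartheta_j^0}$ converges weakly to the solution of (5.1) with $b=\infty$ and $u=0$ [K].

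Divided by $\pi L$, the left-hand side of (6.1), as a function of $\vartheta_j^0$, therefore converges uniformly, together with its derivative. The limiting derivative is $\sigma_0+r*g>0$. So for $L$ large the $\vartheta_j^0$ are bounded and increasing, with spacings less than $2/(c_0L)$.

**Lemma 4.** *For $L$ large, the point $(t,0)$ is good for all sufficiently small $t$.*

*Proof.* Here $\varphi=x^L$, and we let $t\to0$ at fixed $L$.

*The limiting eigenvalue.* At $\omega=2$, map link patterns to $(\mathbb C^2)^{\otimes L}$ by sending an arch to $|{+-}\rangle+|{-+}\rangle$ and a leg to $|+\rangle$. This intertwines $\sum e_i$ with $\sum K_{i,i+1}$. Up to a constant and a sublattice rotation, the latter is minus the Heisenberg Hamiltonian. It is non-negative and irreducible in our sector.

Our Perron–Frobenius vector is an eigenvector of $\sum(e_i+tf_i)$. Any limit of it maps to a nonzero non-negative eigenvector of $\sum K_{i,i+1}$, which must be the Heisenberg ground state. Hence
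$$G(tv)\to(-1)^m\,\frac{S_0(v+\frac12)}{S_0(v-\frac12)}\mod v^L.$$

*The polynomial $q$.* By Proposition 1(a), if $q(x)$ is fixed by $Y$, then so is $q(1-x)$. We may therefore choose $q$ in Proposition 1(c) with $q(1-x)=\pm q(x)$. It then has at most $m$ roots in $|x|<\frac12$. So any normalized limit $\hat q(v)$ of $q(tv)$ has degree at most $m$.

The equation $Yq=q$ becomes $\hat q(v)S_0(v-\frac12)\equiv\pm\hat q(-v)S_0(v+\frac12)$ modulo $v^L$. This is an equality because $2m<L$. It follows that $\hat q\propto S_0(v+\frac12)$. Thus, once made monic, $q$ is regular, with roots
$$\xi_j^-=t\big(i\vartheta_j^0-\tfrac12\big)+o(t),\qquad\xi_j^+=1+t\big(i\vartheta^0_j+\tfrac12\big)+o(t).$$

*The spectrum of $\bar Y$.* By Cauchy's formula, the principal minors of $\bar Y$ are
$$\prod_i\bar Y_{ii}\ \prod_{i<j}\frac{(\xi_i-\xi_j)^2}{(\xi_i-\xi_j)^2-1}.$$
The diagonal entries are of order $t^{L-m+1}$ at the roots $\xi_j^-$. At $\xi_j^+$ they are asymptotic to
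$$(-1)^{m+1}\,t^{1-L}\,\frac{S_0(i\vartheta^0_j+1)}{S_0'(i\vartheta^0_j)\,(\frac12+i\vartheta^0_j)^L},$$
which is positive by (6.1).

A minor with $a$ indices $+$ and $a'$ indices $-$ has order $t^{a(a-L)+a'(L-m+a'-a)}$. For $n\le m$, the $n$-th elementary symmetric function of $\bar Y$ is therefore dominated by the minors with $a'=0$. It is asymptotic to $c_nt^{n(n-L)}$, with $c_n>0$.

The characteristic polynomial of $\bar Y$ is real, and it is reciprocal by Proposition 1(a). Its Newton polygon shows that the eigenvalues are $e^{\pm\eta_n}$, with $e^{\eta_n}\sim(c_n/c_{n-1})\,t^{2n-1-L}$ real and positive. Proposition 2 now gives condition 1, and $w=O(t^{k+1})$.

Finally, $A_{t+1}$ differs from the normal matrix $A^0$ by $O(w)$. Comparing its eigenvalues with the roots of $q$ gives $\vartheta_j\to\vartheta_j^0$. Thus $\delta=O(t^k)$, and conditions 3 and 4 follow from (6.1) and the bound on the spacings. ∎

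### 6.3. The free energy

Let
$$\beta(\vartheta)=\log\left|\frac{\big(\frac{1+u}2+i\vartheta\big)\big(b+\frac{1-u}2+i\vartheta\big)}{\big(\frac{1-u}2+i\vartheta\big)\big(b+\frac{1+u}2+i\vartheta\big)}\right|,\qquad b=\frac2{2-\omega}.$$

**Theorem 1.** *Let $0<\omega<2$ and $0<u<1$. If $L\to\infty$ and $k/L\to\alpha\in(0,1)$, then*
$$\frac1L\log\Lambda_{L,k}\ \longrightarrow\ F(\alpha)=\log\big((1-u)(1+tu)\big)+2\int\beta\,\sigma,$$
*where $\sigma$ is the solution of (5.1).*

*Proof.* Fix $L$ large. The set of good points is nonempty by Lemma 4.

It is closed. Along a convergent sequence of good points, the $\eta_j$ are bounded because $Y$ converges. They stay away from $0$ by condition 2. They stay away from one another because $J$ is bounded, by condition 4. So all four conditions pass to the limit.

It is open. At a good point, Proposition 2 shows that the fixed space of $Y$ is the line spanned by a regular $q$. At nearby points, the polynomial of Proposition 1(c) is close to this one after normalization, hence regular. The eigenvalues of $\bar Y$ remain simple. They are real and come in inverse pairs, since $Y$ is real and similar to $Y^{-1}$. Proposition 2 gives condition 1, and the other conditions persist by Lemma 3.

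By connectedness every point is good, in particular $(t_0,u_0)$. At this point, $Yq=q$ gives
$$(\varphi T)(\zeta)=\varphi(\zeta+1)\,\frac{q(\zeta)}{q(\zeta+1)}.$$
Here $\varphi(\zeta+1)=(1+tu)^{L/2}$. By Lemma 1, the last ratio has modulus $(1+O(\delta))\exp\sum_j\beta(\vartheta_j)$. The theorem follows from (2.3) and Lemma 3. ∎

**Theorem 2.** *For $0<\omega<2$ and $0<u<1$, the limit $F(0)=\lim L^{-1}\log\Lambda_{L,0}$ exists, and*
$$e^{F(0)}=\gamma(u)\,\gamma(1-u),\qquad\gamma(u)=2\sqrt t\ \frac{\Gamma(1+\frac u2)\,\Gamma(\frac{b+1+u}2)}{\Gamma(\frac{1+u}2)\,\Gamma(\frac{b+u}2)}.$$

*Proof.* We first show that $\Lambda_{L,k}\le\Lambda_{L,0}\le C^{k+1}\Lambda_{L,k}$. The first inequality comes from dropping the constraint on the legs; the boundary pattern affects only a bounded number of loops. For the second, replace by $I$ the $k+1$ faces of each copy of $U$ that touch $k$ given adjacent sites. Each replacement changes the weight by a bounded factor and is at most three-to-one. The resulting configuration has $k$ through-lines.

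Therefore $F(0)=\lim_{\alpha\to0}F(\alpha)$. Since $\sigma-\sigma_0=r*g-g$ has $L^1$ norm at most $3\alpha/2$, we may replace $\sigma$ by $\sigma_0$ in this limit.

We have $\beta|_{u=0}=0$ and $\partial_u\beta=\pi\psi\sigma_0$. This gives $\hat\beta$, and Parseval's formula yields
$$F(0)=\log\big((1-u)(1+tu)\big)+2\int_0^\infty\frac{(1-e^{-b\xi})\sinh u\xi}{\xi\,(1+e^\xi)}\,d\xi.$$
The stated expression follows from the standard integral
$$\int_0^\infty\frac{e^{-a\xi}-e^{-a'\xi}}{\xi(1+e^{-\xi})}\,d\xi=\log\frac{\Gamma(\frac a2)\,\Gamma(\frac{a'+1}2)}{\Gamma(\frac{a'}2)\,\Gamma(\frac{a+1}2)}.\qquad∎$$

This is the formula conjectured in Eqs. (43)–(45) of [NR]. At $\omega=1$ it reduces to $(1+u)(1-u/2)$, the sum of the three weights, in agreement with [DZ].

## 7. The Goldstone logarithm

**Theorem 3.** *For $0<\omega<2$ and $0<u<1$, as $\alpha\to0$,*
$$F(0)-F(\alpha)=\big(1+o(1)\big)\,\frac{2\pi}{2-\omega}\,\tan\frac{\pi u}2\ \frac{\alpha^2}{\log(1/\alpha)}.$$

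*Proof.* We let $B\to\infty$ at fixed $b$ and $u$, and again write $\mathsf a=\sigma_0(B)\asymp e^{-\pi B}$.

*The cost as an energy.* Put $s=\sigma-\sigma_0$ and $h=-\psi s=(1-\mathsf P_b)g$. The function $h$ vanishes on $I$, and $|h|\le C\mathsf a$ by Lemma 2. Define
$$\mathcal E(B)=\langle s,\psi s\rangle=\int h\,\sigma_0.$$
This is the minimum of $\langle f,\psi f\rangle$ over functions $f$ equal to $-\sigma_0$ outside $I$. Clearly $\mathcal E\le C\mathsf a^2$. In the other direction,
$$\mathcal E\ge\langle s,(1-\mathsf P_b)s\rangle=\frac12\iint p_b(\vartheta-\vartheta')\,\big(s(\vartheta)-s(\vartheta')\big)^2\ge c\,\mathsf a^2,$$
as one sees by restricting the integral to $[B,B+2]^2$.

Integrating $\partial_u\beta=\pi\psi\sigma_0$ gives $\beta=\psi e_0$, where
$$e_0={\rm artanh}\frac{\sin(\pi u/2)}{\cosh\pi\vartheta}=2\tan\frac{\pi u}2\ \sigma_0\,\big(1+O(e^{-2\pi|\vartheta|})\big).$$
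Consequently
$$F(0)-F(\alpha)=2\int h\,e_0\sim4\tan\frac{\pi u}2\ \mathcal E.\tag{7.1}$$

*The value $\sigma(B)$.* We have $\mathcal E=\langle\sigma_0,\psi\sigma_0\rangle-\langle\psi\sigma_0,\sigma\rangle$, so (5.2) gives $\mathcal E'=-2\sigma(B)^2$. Rescaling $I$ in the variational characterization of $\mathcal E$ gives a second expression:
$$B\mathcal E'=\mathcal E-\langle s,\xi\psi'(\xi)s\rangle+2\int h\,\vartheta\,\sigma_0'.$$
We have $|\xi\psi'|\le C\psi$. Outside $I$, we also have $\vartheta\sigma_0'=-\pi B\sigma_0+O\big((1+|\vartheta|-B)\sigma_0\big)$. Hence
$$\mathcal E'\sim-2\pi\mathcal E,\qquad\sigma(B)^2\sim\pi\mathcal E.\tag{7.2}$$

*The value $\kappa(B)$.* After rescaling,
$$\frac\mu{B^2}=\max_{f\in L^2[-1,1]}\Big(2\int f-\int B\psi(\xi/B)\,|\hat f(\xi)|^2\,\frac{d\xi}{2\pi}\Big),$$
and the maximizer is $f_B=\kappa(B\,\cdot)/B$. The symbol $B\psi(\xi/B)$ tends to $2b|\xi|$. For $B\geq1$ it lies between $c\min(|\xi|,1)$ and $2b|\xi|$. The limiting problem has the unique maximizer $\sqrt{1-x^2}/(2b)$ and the value $\pi/(4b)$.

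The upper bound on the symbol gives $\mu/B^2\ge\pi/(4b)$. The lower bound shows that $f_B$ is bounded in $L^2[-1,1]$, so $\hat f_B$ converges pointwise along subsequences. Fatou's lemma then gives $\mu/B^2\to\pi/(4b)$. It also forces equality in Fatou's inequality, so that $B\psi(\xi/B)|\hat f_B|^2$ converges in $L^1$.

The ratio $\xi\psi'/\psi$ is bounded and tends to $1$ at $\xi=0$. It follows that $\langle\kappa,\xi\psi'\kappa\rangle\sim\mu$. By (5.3),
$$\kappa(B)^2\sim\frac\mu B\sim\frac{\pi tB}4.\tag{7.3}$$

*Conclusion.* Integrate (5.4) from $B$ to $\infty$, using (7.2) and (7.3). We obtain
$$\alpha\sim\frac4\pi\,\sigma(B)\,\kappa(B),\qquad\text{that is,}\qquad\alpha^2\sim4tB\,\mathcal E.$$
In particular $\log(1/\alpha)\sim\pi B$. Hence $\mathcal E\sim\pi\alpha^2/(4t\log(1/\alpha))$, and (7.1) completes the proof. ∎

## 8. Conclusion

### 8.1. Comparison with the sigma model

On our cylinder, effective dimensions are defined by $\log(\Lambda_{L,0}/\Lambda_{L,k})=4\pi\tan(\pi u/2)\,x_k/L$. Theorem 3 says that
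$$x_k\sim\frac{k^2}{2(2-\omega)\log(L/k)}$$
when $L\to\infty$ first and then $k/L\to0$. This is the prediction recalled in the introduction, with the coupling evaluated at the mean distance between legs. The factor $2-\omega$ is the one-loop coefficient of the beta function of the $O(\omega)$ sigma model. The computation is a lattice counterpart of the study of sigma models in an external field initiated in [PW]. In our equations, the logarithm comes from the zero of $\psi$ at $\xi=0$.

### 8.2. The Lorentz mirror model

At $\omega=1$ and $u=\frac12$, each site independently carries a mirror with probability $8/9$. Theorem 1 gives the exact large deviation rate, per face, for $\alpha L$ light rays to traverse a long cylinder. By Theorem 3, this rate is asymptotic to $2\pi\alpha^2/\log(1/\alpha)$.

Theorem 2 also proves the value of the density of closed rays predicted in [NR]. The function $L^{-1}\log\Lambda_{L,0}$ is convex in the logarithms of the loop weight and of the crossing weight. Its limit is known and smooth on two transversal curves through our point: the line $\omega=1$ and the integrable curve. Its gradient at this point therefore converges. The probability of a crossing is $1/9$, and $dF(0)/d\omega=2\pi-19/3$ along the integrable curve. So, as $L\to\infty$, the mean number of loops per face of the infinite cylinder tends to $2\pi-56/9$.

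### 8.3. Fixed number of legs

The equations of Section 3 are exact at finite size. The estimate $\delta\to0$, however, uses $\int g=\alpha>0$, and our proof of it fails when $k$ is bounded. The term $k(\omega-2)$ in $x_k$ and the conjectured central charge $\omega-1$ [MNR] belong to that regime, and are not proved here. Establishing them by this method would require an analysis of (3.5) with $\eta_j$ close to $0$.
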